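\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Embedding laminations]{Positive line bundles and projective embeddings of laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact lamination by complex manifolds is projective if and only if it carries a positive line bundle. This removes the hypothesis on vanishing cycles from a theorem of B.~Deroin. We prove his embedding conjecture under an assumption of finite Hausdorff dimension, with Whitney's bound on the dimension of the target. Assuming only finite topological dimension, we obtain immersions with arbitrarily small fibres in a fixed projective space.
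\end{abstract}
\maketitle

\section*{Contents}

1. Introduction.

2. Statement of results.

3. The $\db$ equation on a lamination.

4. Peak sections and immersions.

5. Lipschitz sections.

6. Embedding of a lamination.

7. Immersions with small fibres.

8. Laminations by Riemann surfaces.

References.

\section{Introduction}

K.~Kodaira's theorem \cite{Ko} embeds a compact complex manifold in a projective space by means of the sections of a high power of a positive line bundle. We study the same problem for a compact space laminated by complex manifolds. Such spaces arise as invariant sets of holomorphic foliations, and also abstractly, from group actions and tilings. One would like to know which of the abstract ones can be found inside $\C P^N$.

Each leaf has many holomorphic sections. The first difficulty is to make them vary continuously from leaf to leaf, although the topology of the leaves may jump. Following \'E.~Ghys \cite{Gh} and M.~Gromov \cite{Gr}, B.~Deroin \cite{De} sums Poincar\'e series on the universal covers of the leaves. These covers form a Hausdorff family only when there is no vanishing cycle, and he makes this assumption. The second difficulty is to pass from maps separating two given points to a single injective map. Continuous sections have no transverse derivative, so the usual compactness argument fails near the diagonal.

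Our construction does not use the leaves globally. We solve the $\db$ equation on the plaques of finitely many flow boxes and glue the solutions with a partition of unity. For the $k$-th power of the bundle the error is $O(k^{-1/2})$ times the datum, and iteration removes it. Vanishing cycles play no part in this. The same iteration preserves Lipschitz regularity, which allows a general position argument.

\section{Statement of results}

Throughout, $X$ is a compact Hausdorff space and $\LL$ is a lamination of $X$ by complex manifolds of dimension $n\geq1$. The charts are products $B\times T$ of a ball of $\C^n$ and a topological space. The changes of chart have the local form
\[ (z,t)\longmapsto(\zeta(z,t),h(t)), \]
with $\zeta$ holomorphic in $z$. A function is \emph{smooth} if its $z$-derivatives of all orders exist and are continuous in $(z,t)$. It is \emph{holomorphic} if it is continuous, and holomorphic in $z$. A holomorphic line bundle $E$ is \emph{positive} if it has a smooth hermitian metric with strictly positive curvature along the leaves. An \emph{immersion} is a holomorphic map $X\to\C P^N$ whose differential along the leaves is injective. An \emph{embedding} is an injective immersion.

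\subsection{Projective laminations}

As in \cite{De}, the lamination is called \emph{projective} if its immersions separate the points of $X$.

\begin{theorem}[Kodaira's criterion]\label{A}
Let $E$ be a positive line bundle on $\LL$. There is an integer $k_0$ such that, for every $k\geq k_0$:
\begin{enumerate}
\item[(i)] the evaluation $H^0(X,E^k)\to E^k_x\oplus E^k_y$ is onto for all $x\neq y$;
\item[(ii)] at every point, every holomorphic $1$-jet along the leaf is the jet of an element of $H^0(X,E^k)$.
\end{enumerate}
In particular, $\LL$ is projective if and only if it carries a positive line bundle.
\end{theorem}

Deroin proves projectivity when $\LL$ has no \emph{vanishing cycle} \cite[Th\'eor\`eme 2.5]{De}.\footnote{Our numbering and comparisons refer to the arXiv version of \cite{De}; we have not consulted the text of the journal version. The theorem is quoted with the same hypothesis in \cite{MT}.} A vanishing cycle is a loop which is essential in its leaf and is a uniform limit of loops contractible in theirs. He leaves open whether a projective lamination can have one. We shall see that it can.

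The proof rests on a solution of the $\db$ equation which is continuous across the leaves (Lemma \ref{main}). For laminations by hyperbolic Riemann surfaces, such a solution was obtained by J.~E.~Forn\ae ss and E.~F.~Wold \cite{FW}, using uniformization.

\subsection{Embeddings}

Deroin conjectures that, under the hypotheses of his theorem, $X$ embeds in some $\C P^N$ as soon as its topological dimension is finite \cite[\S8.3]{De}. We prove this with a metric dimension in place of the topological one.

\begin{definition}
A \emph{Lipschitz structure} on $(\LL,E)$ consists of an atlas, a holomorphic frame of $E$ on each chart, and a distance inducing the topology on each transversal, such that the changes of chart and of frame are locally Lipschitz for the product distances. Its \emph{dimension} is the Hausdorff dimension of $X\times X$, computed in products of two charts. We write $\Delta(\LL,E)$ for the infimum of these dimensions.
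\end{definition}

If $X$ is metrizable, Lipschitz structures always exist (Lemma \ref{exist}). The only restriction in the next theorem is therefore that $\Delta(\LL,E)$ be finite.

\begin{theorem}[Embedding]\label{B}
Let $X$ be metrizable, let $E$ be positive, and let $N$ be an integer with $2N>\Delta(\LL,E)$. For every sufficiently large $k$ there are $N+1$ holomorphic sections of $E^k$ which define an embedding of $X$ in $\C P^N$.
\end{theorem}

\begin{corollary}\label{ex}
Let $X$ be metrizable and let $E$ be positive.
\begin{enumerate}
\item[(a)] If the transversals are countable, $X$ embeds in $\C P^{2n+1}$.
\item[(b)] Suppose that the transversals are subsets of $\mathbf R^q$, that the maps $h$ are locally Lipschitz, and that the maps $\zeta$ and the transition functions of $E$ are locally $\alpha$-H\"older, $0<\alpha\leq1$. Then $X$ embeds in $\C P^N$ for $N>2n+q/\alpha$.
\item[(c)] Let $M$ be a projective manifold of dimension $n$, $\Gamma=\pi_1(M)$, $A$ a finite set, and $T\subset A^\Gamma$ a closed invariant set. If the number of restrictions of elements of $T$ to the ball of radius $R$ in $\Gamma$ grows at most exponentially in $R$, then the suspension $(\widetilde M\times T)/\Gamma$ embeds in $\C P^{2n+1}$.
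\end{enumerate}
\end{corollary}

Embeddings were known for $C^\infty$ foliations of compact manifolds. This is due to T.~Ohsawa and N.~Sibony \cite{OS} in codimension one (see also \cite{HM}) and to Ohsawa \cite{Oh} in general. Their embeddings have any prescribed finite order of differentiability. Forn\ae ss, Sibony and Wold \cite{FSW} embed projective limits of finite coverings of a projective manifold in $\C P^{2n+1}$, which is a case of Theorem \ref{B}. The idea of using Lipschitz sections is Deroin's. In \cite[\S8.3]{De} he shows that Lipschitz sections with prescribed jets give local embeddings when the transversal is a subset of a Euclidean space, and he indicates three families of examples where his series are Lipschitz.

Under finite topological dimension alone we obtain the following.

\begin{theorem}[Small fibres]\label{C}
For all $n$ and $d$ there is an integer $N=N(n,d)$ with the following property. Let $X$ be a compact metric space of topological dimension at most $d$, laminated by complex $n$-manifolds and carrying a positive line bundle. For every $\varepsilon>0$ there is an immersion $X\to\C P^N$ whose fibres have diameter at most $\varepsilon$.
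\end{theorem}

Finite dimension is necessary here: a compact metric space with such maps to $\C P^N$ for all $\varepsilon$ has dimension at most $2N$, as one sees by pulling back fine open covers. We do not prove the conjecture in full; see \S\ref{open}.

\subsection{In dimension $1$}

A lamination is \emph{taut} if none of its foliation cycles is homologous to zero \cite[\S9.2]{De}. It is a \emph{solenoid} if its transversals are totally disconnected. A \emph{Lipschitz atlas} and its dimension are defined as above, with no mention of a bundle.

\begin{theorem}\label{D}
Let $\LL$ be a lamination of a compact space by Riemann surfaces.
\begin{enumerate}
\item[(a)] If $\LL$ is a solenoid, it is projective.
\item[(b)] If $X$ is metrizable of finite topological dimension, $\LL$ is projective if and only if it is taut.
\item[(c)] If $\LL$ has a Lipschitz atlas of dimension less than $2N$, it embeds in $\C P^N$ if and only if it is taut.
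\end{enumerate}
\end{theorem}

Parts (a) and (b) are Corollaire 2.8 and Th\'eor\`eme 2.9 of \cite{De}, without the hypothesis on vanishing cycles. That hypothesis did exclude projective laminations.

\begin{corollary}\label{van}
There is a compact lamination by Riemann surfaces which has a vanishing cycle and embeds in $\C P^3$.
\end{corollary}

\medskip
\emph{Notation.} The letter $C$ stands for constants independent of $k$, and $C_k$ for constants which may depend on $k$. They may depend on the lamination, the boxes and the cut-off functions, but not on the section or form being estimated.

\section{The $\db$ equation on a lamination}\label{dbar}

We fix a positive line bundle $E$ and a smooth metric of positive curvature on it.

\subsection{Boxes}

Take a chart with a holomorphic frame $e$ of $E$, and write $|e|^2=\exp(-\varphi)$. For $a$ in the ball of the chart, define a holomorphic frame $G_a=\exp(Q_a)\,e$, where
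\[ Q_a(z,t)=\frac{\varphi}{2}+\sum_j\frac{\partial\varphi}{\partial z_j}(z_j-a_j)+\frac12\sum_{j,l}\frac{\partial^2\varphi}{\partial z_j\partial z_l}(z_j-a_j)(z_l-a_l) \]
and $\varphi$ and its derivatives are evaluated at $(a,t)$. By Taylor's formula, $-\log|G_a|^2$ is the Levi form of $\varphi$ at $(a,t)$ applied to $z-a$, up to $O(|z-a|^3)$. After a linear change of $z$, the Levi form at a given point is $3|\cdot|^2$. Shrinking the chart around this point, we get
\begin{equation}\label{gauss}
e^{-2|z-a|^2}\leq|G_a(z,t)|\leq e^{-|z-a|^2}\qquad\text{for all }a,z,t.
\end{equation}
In particular the Levi form of $\varphi$ is at least $2|\cdot|^2$ on the chart.

By compactness there are $r>0$, finitely many charts $\widetilde U_i=B(4r)\times\widetilde T_i$ satisfying \eqref{gauss}, and open sets $T_i'\Subset T_i\Subset\widetilde T_i$, such that the sets $U_i'=B(r)\times T_i'$ cover $X$. We put $B=B(3r)$ and $U_i=B\times T_i$, and we denote the frames and weights by $e_i$ and $\varphi_i$. Products of a bump function of $z$ and a continuous function of $t$ yield smooth partitions of unity. We fix one, $(\chi_i)$, with $\chi_i$ compactly supported in $U_i$.

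For a function or $(0,1)$-form $w$ on $B$, and $t\in\overline T_i$, let
\[ \|w\|_{i,t}^2=\int_B|w|^2e^{-k\varphi_i(z,t)}\,d\lambda(z), \]
where $\lambda$ is Lebesgue measure. A section or $(0,1)$-form $f$ with values in $E^k$ reads $f_t(z)e_i^k$ in the $i$-th chart. We set
\[ \|f\|=\max_i\sup_{t\in\overline T_i}\|f_t\|_{i,t},\qquad |f|_\infty=\max_i\sup_{\overline U_i}|f_t|e^{-k\varphi_i/2}, \]
so that $\|f\|\leq C|f|_\infty$. Finally, $|f|_{C^m}$ is the maximum over the $\overline U_i$ of the moduli of the $z$-derivatives of $f_t$ of order at most $m$.

A \emph{patch from $j$ to $i$} is an open set $W=D\times S\Subset\widetilde U_j$, with $D$ a ball and $\overline W\subset U_i$, such that the change from chart $j$ to chart $i$ has the form $(\zeta(z,t),h(t))$ near $\overline W$. Every point of $\widetilde U_j\cap U_i$ lies in arbitrarily small patches. Write $e_i=g\,e_j$. Then $|g|^2e^{-\varphi_j}=e^{-\varphi_i}$, and $\zeta(\cdot,t)$ is injective with Jacobian bounded below. Hence, for $t\in S$ and $w\in L^2(B)$,
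\begin{equation}\label{change}
\int_D\big|g(z,t)^kw(\zeta(z,t))\big|^2e^{-k\varphi_j(z,t)}\,d\lambda\leq C\|w\|^2_{i,h(t)},
\end{equation}
with a constant independent of $k$.

Let $\alpha$ be $\chi_i$ or $\db\chi_i$, and let $u$ be a section of $E^k$ over $U_i$. Cover $\operatorname{supp}\alpha\cap\overline U_j$ by finitely many patches from $j$ to $i$ and take a partition of unity. On $\overline U_j$ we get
\begin{equation}\label{patch}
(\alpha u)_t(z)=\sum_W\alpha_W(z,t)\,g(z,t)^k\,u_{h(t)}(\zeta(z,t)).
\end{equation}
Here $\zeta,h,g$ depend on $W$, and $\alpha_W$ is smooth, compactly supported in $W$, and independent of $k$ and $u$. By \eqref{change},
\begin{equation}\label{glue}
\|\alpha u\|\leq C\sup_{t\in T_i}\|u_t\|_{i,t}.
\end{equation}

\subsection{Solutions on the plaques}

We use two classical facts. The first is H\"ormander's estimate \cite[Lemma 4.4.1]{Ho}: \emph{if $\psi$ is a $C^2$ function on a ball with Levi form at least $c|\cdot|^2$, $c>0$, then every $\db$-closed $(0,1)$-form $f$ in $L^2(e^{-\psi})$ can be written $\db u$ with}
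\[ \int|u|^2e^{-\psi}d\lambda\leq\frac2c\int|f|^2e^{-\psi}d\lambda. \]
The second is the interior estimate given by the Bochner--Martinelli formula: for balls $B'\Subset B''$,
\begin{equation}\label{int}
|w|_{C^m(B')}\leq C(m,B',B'')\big(\|w\|_{L^2(B'')}+|\db w|_{C^m(B'')}\big).
\end{equation}

Let $Z$ be the space of $\db$-closed $(0,1)$-forms in $L^2(B)$. For $f\in Z$, let $S_{i,t}f$ be the solution of $\db u=f$ with least norm $\|\cdot\|_{i,t}$. It depends linearly on $f$, and
\begin{equation}\label{horm}
\|S_{i,t}f\|_{i,t}\leq k^{-1/2}\|f\|_{i,t}.
\end{equation}

\begin{lemma}\label{param}
As operators from $Z$ to $L^2(B)$, for $t,t'\in\overline T_i$,
\[ \|S_{i,t}-S_{i,t'}\|\leq C_k\sup_B|\varphi_i(\cdot,t)-\varphi_i(\cdot,t')|. \]
If $f$ is a smooth $\db$-closed $(0,1)$-form on $X$ with values in $E^k$, then $S_if:=(S_{i,t}f_t)\,e_i^k$ is a smooth section over $U_i$.
\end{lemma}

\begin{proof}
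Let $\mathcal A\subset L^2(B)$ be the space of holomorphic functions, $P$ the unweighted orthogonal projection onto $\mathcal A$, and $M_t$ multiplication by $e^{-k\varphi_i(\cdot,t)}$. The operator $PM_t|_{\mathcal A}$ is self-adjoint and bounded below by $\inf e^{-k\varphi_i}>0$. The projection onto $\mathcal A$ which is orthogonal for $\|\cdot\|_{i,t}$ is
\[ P_t=(PM_t|_{\mathcal A})^{-1}PM_t. \]
Hence $\|P_t-P_{t'}\|\leq C_k\|M_t-M_{t'}\|$. Since $S_{i,t}=(I-P_t)S_{i,t_0}$ for any fixed $t_0$, the inequality follows.

Consequently $u_t=S_{i,t}f_t$ depends continuously on $t$ in $L^2(B)$. Applying \eqref{int} to $u_t-u_{t'}$ shows that it does so in every $C^m(B')$.
\end{proof}

\subsection{Gluing}

\begin{lemma}[Main lemma]\label{main}
For $k$ large there is a linear operator $K$ which associates to every smooth $\db$-closed $(0,1)$-form $f$ with values in $E^k$ a smooth section $Kf$, with
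\[ \db Kf=f,\qquad\|Kf\|\leq Ck^{-1/2}\|f\|. \]
\end{lemma}

\begin{proof}
Put
\[ Hf=\sum_i\chi_iS_if,\qquad Rf=f-\db Hf=-\sum_i(\db\chi_i)S_if. \]
The form $Rf$ is again smooth and $\db$-closed. By \eqref{glue} and \eqref{horm},
\[ \|Hf\|+\|Rf\|\leq Ck^{-1/2}\|f\|. \]
We take $k$ so large that $\|Rf\|\leq\frac12\|f\|$.

The operator $R$ is also smoothing along the leaves:
\begin{equation}\label{smooth}
|Rf|_{C^m}\leq C_{k,m}\|f\|.
\end{equation}
Indeed, let $x\in\overline U_j$, let $I$ be the set of $i$ with $x\in\operatorname{supp}\chi_i$, and pick $l\in I$. Choose a neighbourhood $W$ of $x$ which is a patch from $j$ to $i$ for every $i\in I$ and misses the supports of the other $\chi_i$. Since $\sum\db\chi_i=0$, we have on $W$
\[ Rf=-\sum_{i\in I}(\db\chi_i)(S_if-S_lf). \]
The differences $S_if-S_lf$ are holomorphic. By \eqref{change} and \eqref{horm}, their coefficients have $L^2$ norm at most $C_k\|f\|$ on each plaque of $W$. Cauchy's inequalities bound their derivatives near $x$, and \eqref{smooth} follows by compactness.

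The series $F=\sum_{p\geq0}R^pf$ therefore converges in every norm $|\cdot|_{C^m}$. Its sum is smooth and $\db$-closed, $\|F\|\leq2\|f\|$, and $F-RF=f$. We set $Kf=HF$.
\end{proof}

\begin{corollary}[Perturbation]\label{pert}
For $k$ large and every smooth section $v$ of $E^k$, the section $\Pi v=v-K\db v$ is holomorphic, and
\[ |\Pi v-v|_\infty\leq Ck^{n/2}|\db v|_\infty. \]
\end{corollary}

\begin{proof}
Let $(a,t)\in U_i'$. On the ball $|z-a|<k^{-1/2}$ of its plaque write $K\db v=w\,G_a^k$. There $e^{-2}\leq|G_a^k|\leq1$ by \eqref{gauss}. After rescaling to the unit ball, \eqref{int} with $m=0$ gives
\[ |w(a)|\leq C\big(k^{n/2}\|K\db v\|+k^{-1/2}|\db v|_\infty\big). \]
Lemma \ref{main} bounds the first term.
\end{proof}

\section{Peak sections and immersions}\label{peak}

We apply Corollary \ref{pert} to Gaussian sections, in the manner of G.~Tian \cite{Ti}.

\begin{lemma}\label{near}
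There is $\eta_0\in(0,1/2)$, depending only on $n$, with the following property. If $f_0,\dots,f_n$ are holomorphic on the ball $|w|<2$ and are uniformly within $\eta_0$ of $1,w_1,\dots,w_n$, then $(f_1/f_0,\dots,f_n/f_0)$ is an injective immersion of the ball $|w|<1$.
\end{lemma}

\begin{proof}
This map is within $C(n)\eta_0$ of the identity on $|w|<2$. For small $\eta_0$, Cauchy's inequalities put its differential within $1/2$ of the identity on the convex set $|w|<1$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Fix a smooth function $\theta:\C^n\to[0,1]$ with compact support in $B(r)$, equal to $1$ on $B(r/2)$. For each $x\in X$ choose $i$ with $x=(a,t_0)\in U_i'$, and put
\[ P_x=\{|z-a|<k^{-1/2}\}\times\{t_0\}. \]
Let $w^a_0=1$, and $w^a_j=\sqrt k(z_j-a_j)$ for $1\leq j\leq n$. Given a continuous function $\rho:T_i\to[0,1]$ with compact support and $\rho(t_0)=1$, consider the smooth sections
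\begin{equation}\label{vj}
v_j=\rho(t)\,\theta(z-a)\,w^a_j\,G_a^k,\qquad0\leq j\leq n,
\end{equation}
extended by zero. By \eqref{gauss}, $|\db v_j|_\infty\leq C\sqrt k\,e^{-kr^2/4}$. The holomorphic sections $s_j=\Pi v_j$ thus satisfy $|s_j-v_j|_\infty\leq\eta_k$, where $\eta_k\to0$. The sequence $\eta_k$ depends neither on $x$ nor on $\rho$, because $\db$ does not differentiate in $t$.

Take $k$ so large that $2k^{-1/2}<r/2$ and $e^8\eta_k\leq\eta_0$. On the ball $|z-a|<2k^{-1/2}$ of the plaque of $x$ we have $|G_a^k|\geq e^{-8}$. Lemma \ref{near} therefore applies to the functions $s_j/G_a^k$, and $[s_0:\dots:s_n]$ is an injective immersion of $P_x$. This proves (ii). It also proves (i) when $y\in P_x$ or $x\in P_y$.

Suppose now that $y\notin P_x$ and $x\notin P_y$. We can choose $\rho$ so that $|v_0(y)|\leq e^{-1}$. This is automatic if $y\notin U_i$, and it follows from \eqref{gauss} if $y$ is in the plaque of $x$. If $y=(z,t)\in U_i$ with $t\neq t_0$, we require $\rho(t)=0$. We obtain a section $s=s_0$ with
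\[ |s(x)|\geq1-\eta_k,\qquad|s(y)|\leq e^{-1}+\eta_k. \]
Exchanging $x$ and $y$ gives a second section. As $1-\eta_k>e^{-1}+\eta_k$, the values of the two sections span $E_x^k\oplus E_y^k$. This proves (i).

By (ii) and compactness, finitely many sections define an immersion. If we add a section which vanishes at $x$ and not at $y$, the immersion separates $x$ from $y$. So $\LL$ is projective. Conversely, the pull-back of $\mathcal O(1)$ by an immersion is positive. \qed

\section{Lipschitz sections}

\subsection{Lipschitz structures}

The next lemma adapts the usual device for making an action of a finitely generated group Lipschitz.

\begin{lemma}\label{exist}
If $X$ is metrizable, $(\LL,E)$ has a Lipschitz structure.
\end{lemma}

\begin{proof}
For each ordered pair $(i,j)$, cover $\overline{U_i'}\cap\overline{U_j'}$ by finitely many patches $W=D\times S$ from $j$ to $i$. The maps $\zeta_W,h_W,g_W$ are defined on $\overline D\times S^+$ for some neighbourhood $S^+$ of $\overline S$. Let $\beta_W$ be a continuous function with values in $[0,1]$, compactly supported in $S^+$ and equal to $1$ on $S$.

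Let $d_0$ be a bounded distance defining the topology of the disjoint union of the $\widetilde T_i$. On this union let $\mathcal F_0$ consist of the functions $d_0(\cdot,t)$, together with the components of $\beta_W\zeta_W(z,\cdot)$ and $\beta_Wg_W(z,\cdot)$ for all $W$ and $z\in\overline D$. Let $\mathcal F_{m+1}$ consist of the functions $\beta_W\cdot(f\circ h_W)$ with $f\in\mathcal F_m$. Each $\mathcal F_m$ is equicontinuous, and all these functions have a common bound. Hence
\[ d(t,t')=\sup_m\,2^{-m}\sup_{f\in\mathcal F_m}|f(t)-f(t')| \]
is continuous. As $d\geq d_0$, it is a distance defining the topology. For $t,t'\in S$ we have $d(h_Wt,h_Wt')\leq2d(t,t')$, and $\zeta_W,g_W$ are Lipschitz on $W$. The charts $U_i'$ thus form a Lipschitz structure.
\end{proof}

For the rest of this section we fix any Lipschitz structure. We use only charts obtained from it by restriction and by affine changes of $z$. A function is called \emph{L-smooth} if it is smooth and its $z$-derivatives of every order $\geq0$ are locally Lipschitz. By Cauchy's formula, a locally Lipschitz holomorphic function is L-smooth. The notion is therefore independent of the chart, and it makes sense for sections, forms and metrics. Using Lipschitz functions of $t$, one gets L-smooth partitions of unity.

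\begin{lemma}\label{approx}
Every smooth function on $X$ is a limit of L-smooth functions, uniformly with its $z$-derivatives of order at most $2$.
\end{lemma}

\begin{proof}
We may assume that the function $\psi$ has compact support in a chart. Take finitely many Lipschitz functions $\rho_l(t)\geq0$ with small compact supports, whose sum is at most $1$ and equals $1$ on the projection of $\operatorname{supp}\psi$. Pick $t_l\in\operatorname{supp}\rho_l$. Then $\sum_l\rho_l(t)\psi(z,t_l)$ is L-smooth, and it is close to $\psi$ by uniform continuity.
\end{proof}

A positive metric on $E$ is $e^{-\psi}$ times an L-smooth metric, with $\psi$ smooth. Approximating $\psi$ gives a positive L-smooth metric. We carry out the constructions of Section \ref{dbar} with this metric, and with L-smooth $\chi_i$ and $\alpha_W$.

\subsection{The transverse estimate}

For a section or form $f$, put
\[ [f]=\max_i\ \sup_{t\neq t'\in\overline T_i}\frac{\|f_t-f_{t'}\|_{i,t}}{d(t,t')}. \]
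We prove a two-norm inequality of the type used by Lasota and Yorke for transfer operators. Only the coefficient of $[f]$ needs to be small.

\begin{lemma}\label{LY}
Let $\alpha$ be $\chi_i$ or $\db\chi_i$. For every smooth $\db$-closed $(0,1)$-form $f$ with values in $E^k$,
\[ [\alpha S_if]\leq Ck^{-1/2}[f]+C_k|f|_{C^1}. \]
\end{lemma}

\begin{proof}
Let $u=S_if$. For $\tau,\tau'\in T_i$ we have
\[ u_\tau-u_{\tau'}=S_{i,\tau}(f_\tau-f_{\tau'})+(S_{i,\tau}-S_{i,\tau'})f_{\tau'}. \]
By \eqref{horm} and Lemma \ref{param},
\begin{equation}\label{du}
\|u_\tau-u_{\tau'}\|_{i,\tau}\leq\big(k^{-1/2}[f]+C_k|f|_{C^1}\big)\,d(\tau,\tau').
\end{equation}
Let $\Phi_t(z)$ be the term of \eqref{patch} belonging to a patch $W=D\times S$ from $j$ to $i$. The set $\zeta(\overline W)$ lies in a ball $B'\Subset B$, and \eqref{int} gives
\begin{equation}\label{c1}
|u_\tau|_{C^1(B')}\leq C_k|f|_{C^1}.
\end{equation}

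Let $t,t'\in\overline T_j$. If they are not both in $S$, then either $\Phi_t=\Phi_{t'}=0$, or $d(t,t')$ is bounded below by a positive constant, since $\alpha_W$ has compact support in $W$. In this case \eqref{c1} gives the required bound.

If both are in $S$, put $\tau=h(t)$ and $\tau'=h(t')$, and write
\[ \Phi_t-\Phi_{t'}=\alpha_W(z,t)\,g(z,t)^k\,(u_\tau-u_{\tau'})(\zeta(z,t))+\Psi(z), \]
where
\[ \Psi(z)=(\alpha_Wg^k)(z,t)\,u_{\tau'}(\zeta(z,t))-(\alpha_Wg^k)(z,t')\,u_{\tau'}(\zeta(z,t')). \]
Since $\alpha_W$, $g$ and $\zeta$ are Lipschitz on $\overline W$, \eqref{c1} gives $|\Psi|\leq C_k|f|_{C^1}d(t,t')$. By \eqref{change}, the other term has $\|\cdot\|_{j,t}$-norm at most $C\|u_\tau-u_{\tau'}\|_{i,\tau}$. We conclude by \eqref{du}, as $d(\tau,\tau')\leq Cd(t,t')$.
\end{proof}

Let $\mathcal H_k$ be the space of locally Lipschitz holomorphic sections of $E^k$. It is a Banach space, normed by the suprema and the Lipschitz constants of the coefficients on the sets $U_i'$.

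\begin{proposition}\label{lip}
For $k$ large, $\Pi$ maps L-smooth sections into $\mathcal H_k$. Statements {\rm(i)} and {\rm(ii)} of Theorem \ref{A} hold with $\mathcal H_k$ in place of $H^0(X,E^k)$.
\end{proposition}

\begin{proof}
Let $v$ be L-smooth and put $f_p=R^p\db v$. Then $[f_0]$ is finite, and $\sum_p|f_p|_{C^1}$ is finite by \eqref{smooth}. For $k$ large, Lemma \ref{LY} gives
\[ [f_{p+1}]\leq\tfrac12[f_p]+C_k|f_p|_{C^1}. \]
Hence $\sum_p[f_p]$ is finite, and so is $[F]$ for $F=\sum_pf_p$. By Lemma \ref{LY} again, $[HF]$ is finite. Thus the holomorphic section $s=\Pi v=v-HF$ has $[s]<\infty$, which means that $t\mapsto s_t$ is Lipschitz with values in $L^2(B)$. Cauchy's inequalities show that $s$ is Lipschitz on each $U_i'$.

In Section \ref{peak} the function $\rho$ can always be chosen Lipschitz. The sections \eqref{vj} are then L-smooth, and the second assertion follows.
\end{proof}

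\section{Embedding of a lamination}

\subsection{Proof of Theorem \ref{B}}

We use Whitney's general position argument. Its form with Hausdorff dimension is familiar from R.~Ma\~n\'e's projection theorem \cite{Ma}.

\begin{lemma}\label{gp}
Let $\mathcal H$ be a complex Banach space and $Y$ a locally compact separable metric space with $\dim_HY<2N$. Let $\ell_y:\mathcal H\to\C^2$, $y\in Y$, be linear surjections such that $\ell_y(s)$ is continuous in $(y,s)$ and locally Lipschitz in $y$. Then, for $(s_0,\dots,s_N)$ in a dense $G_\delta$ subset of $\mathcal H^{N+1}$, the vectors $\ell_y(s_0),\dots,\ell_y(s_N)$ span $\C^2$ for every $y\in Y$.
\end{lemma}

\begin{proof}
Cover $Y$ by countably many compact sets $Q$, for each of which there are $\sigma_1,\sigma_2\in\mathcal H$ such that $\ell_y(\sigma_1),\ell_y(\sigma_2)$ is a basis for all $y\in Q$. The tuples which span at every point of $Q$ form an open set. By Baire's theorem it suffices to show that this set is dense.

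Given $(s_j)$, let $M(y)$ be the $2\times(N+1)$ matrix of the $\ell_y(s_j)$ in this basis. It is a Lipschitz function of $y\in Q$. Replacing $s_j$ by $s_j+A_{1j}\sigma_1+A_{2j}\sigma_2$ replaces $M(y)$ by $M(y)+A$. The set $\Sigma$ of matrices of rank at most $1$ is the union of $0$ and a manifold of real dimension $2N+4$. The bad matrices $A$ form the image of $Q\times\Sigma$ under the Lipschitz map $(y,M')\mapsto M'-M(y)$. This image has Hausdorff dimension at most
\[ \dim_HQ+2N+4<4N+4. \]
The space of all matrices has real dimension $4N+4$, so there are arbitrarily small good matrices $A$.
\end{proof}

Choose a Lipschitz structure of dimension less than $2N$, and let $k$ be as in Proposition \ref{lip}. We apply the lemma to $\mathcal H_k$ and to two finite families of spaces $Y$, identifying sections with their coefficients.

First take $Y=\{(x,y)\in U_i'\times U_j':x\neq y\}$ and $\ell(s)=(s(x),s(y))$. These maps are onto by (i).

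Next take $Y=U_i'\times\{\xi\in\C^n:\xi_l=1\}$, for $1\leq l\leq n$, and $\ell(s)=(s(x),\partial_\xi s(x))$. These maps are onto by (ii), and locally Lipschitz by Cauchy's formula. This $Y$ is locally bi-Lipschitz to a subset of $U_i'\times U_i'$, so its Hausdorff dimension is also less than $2N$.

Pick $(s_0,\dots,s_N)$ in all the resulting dense $G_\delta$ sets. The second family shows that $[s_0:\dots:s_N]$ is defined everywhere and is an immersion. The first shows that it is injective. \qed

\subsection{Examples}

We prove Corollary \ref{ex}. The dimension of a Lipschitz structure is at most $4n+\sup\dim_H(T\times T')$, where $T$ and $T'$ range over its transversals.

In case (a), take the structure given by Lemma \ref{exist}. Countable sets have Hausdorff dimension zero, so $\Delta\leq4n$.

In case (b), give the transversals the distance $|t-t'|^\alpha$. This defines a Lipschitz structure of dimension at most $4n+2q/\alpha$.

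In case (c), let $E$ be the pull-back of a positive bundle on $M$. Locally $\zeta$ and $g$ do not depend on $t$, and $h$ is given by an element of $\Gamma$. For $b>1$ put $d(t,t')=b^{-R}$, where $R$ is the least word length of an element at which $t$ and $t'$ differ. The generators of $\Gamma$ act by $b$-Lipschitz maps. If there are at most $Ce^{cR}$ restrictions to the ball of radius $R$, then $T\times T$ is covered by $C^2e^{2cR}$ sets of diameter at most $2b^{-R}$. So $\Delta\leq4n+2c/\log b$, and $b$ is arbitrary. \qed

\medskip
A projective limit of finite coverings of $M$ also has $\Delta\leq4n$. Its transversal is a projective limit of finite $\Gamma$-sets, and one takes an invariant ultrametric whose successive values decrease fast enough. This recovers the theorem of \cite{FSW}. The number $2n+1$ cannot be lowered in general, since a curve of genus $2$ does not embed in $\C P^2$.

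\section{Immersions with small fibres}

\subsection{Proof of Theorem \ref{C}}

We let $k$ grow as $\varepsilon$ decreases, while keeping the number of sections fixed. Along the leaves we do this by summing peak sections over the cosets of a coarse lattice, as S.~K.~Donaldson does in \cite{Do}. Across the leaves we use P.~Ostrand's theorem \cite{Os}: \emph{every open cover of a compact metric space of dimension at most $d$ has a finite open refinement which is the union of $d+1$ families, each made of pairwise disjoint sets.}

Fix an integer $L\geq2$, depending only on $n$, such that
\begin{equation}\label{tail}
e^8\sum_{\mu\in L\Z^{2n}\setminus\{0\}}(2+|\mu|)\,e^{-(|\mu|-2)^2}\leq\eta_0/2.
\end{equation}
Every point of $\C^n$ is at distance less than $1$ from the lattice $\frac1n\Z^{2n}$. This lattice is the union of $(nL)^{2n}$ cosets $\Lambda$ of $L\Z^{2n}$. We shall take
\[ N+1=(d+1)(n+2)(nL)^{2n}. \]

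\emph{The sections.} Let $\mathcal V_0,\dots,\mathcal V_d$ be families as in Ostrand's theorem, such that each member $V$ has diameter at most $\varepsilon$ and lies in some $U_i'$. We use the coordinates of that box on $V$. Choose distinct numbers $b_V\in[0,1]$, compact sets $K_V\subset V$ covering $X$, and continuous functions $\rho_V:X\to[0,1]$ compactly supported in $V$ and equal to $1$ near $K_V$.

Choose $\delta\in(0,r)$ so that $(z,t)\in V$ whenever $(a,t)\in\operatorname{supp}\rho_V$ and $|z-a|\leq\delta$. Let $\theta:\C^n\to[0,1]$ be smooth, supported in $B(\delta)$, and equal to $1$ on $B(\delta/2)$. For $0\leq j\leq n$ put
\[ v_{V,\Lambda,j}(z,t)=\sum_{a\in k^{-1/2}\Lambda\cap B(r)}\rho_V(a,t)\,\theta(z-a)\,w_j^a\,G_a^k(z,t). \]
This is a smooth section with compact support in $V$. For $0\leq c\leq d$ put
\[ v_{c,\Lambda,j}=\sum_{V\in\mathcal V_c}v_{V,\Lambda,j}\quad(0\leq j\leq n),\qquad v_{c,\Lambda,n+1}=\sum_{V\in\mathcal V_c}b_V\,v_{V,\Lambda,0}. \]
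In each sum the terms have disjoint supports. By \eqref{gauss} these $N+1$ sections are bounded independently of $k$, and their $\db$ is $O(k^{n+1/2}e^{-k\delta^2/4})$. The holomorphic sections $s_{c,\Lambda,j}=\Pi v_{c,\Lambda,j}$ therefore satisfy
\[ |s_{c,\Lambda,j}-v_{c,\Lambda,j}|_\infty\leq\eta_k,\qquad|s_{c,\Lambda,j}|_\infty\leq C_0, \]
where $\eta_k\to0$ and $C_0$ is independent of $k$. Let $\pi$ be the map to $\C P^N$ which they define. In what follows, $k$ is large independently of the points considered.

\emph{The map $\pi$ is an immersion.} Let $x=(z_0,t)\in K_V$, with $V\in\mathcal V_c$. Choose $\Lambda$ and $a\in k^{-1/2}\Lambda$ with $|z_0-a|<k^{-1/2}$. For $k$ large we have $\rho_V(a,t)=1$ and $2k^{-1/2}<\delta/2$. On the ball $|z-a|<2k^{-1/2}$ of the plaque, \eqref{gauss} and \eqref{tail} give
\[ \big|s_{c,\Lambda,j}/G_a^k-w_j^a\big|\leq\eta_0/2+e^8\eta_k\leq\eta_0\qquad(0\leq j\leq n). \]
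By Lemma \ref{near}, $\pi$ is defined at $x$ and is an immersion there. Moreover
\begin{equation}\label{low}
|s_{c,\Lambda,0}(x)|\geq c_0:=e^{-2}/2.
\end{equation}

\emph{The fibres are small.} Keep this notation and suppose that $\pi(y)=\pi(x)$. There is a linear isomorphism $E_x^k\to E_y^k$ carrying the value at $x$ of each of our sections to its value at $y$. By \eqref{low} applied at $y$, some section has norm at least $c_0$ there. So the isomorphism has norm at least $c_0/C_0$, and
\[ |s_{c,\Lambda,0}(y)|\geq c_0^2/C_0. \]
For $k$ large this forces $v_{c,\Lambda,0}(y)\neq0$. Thus $y$ belongs to some $V'\in\mathcal V_c$. The quotient $s_{c,\Lambda,n+1}/s_{c,\Lambda,0}$ equals $b_V+O(\eta_k)$ at $x$ and $b_{V'}+O(\eta_k)$ at $y$, and these two values coincide. The finitely many numbers $b_V$ are distinct and independent of $k$. Hence $V'=V$ for $k$ large, and the distance from $x$ to $y$ is at most $\varepsilon$. \qed

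\subsection{What remains of the conjecture}\label{open}

Finiteness of $\Delta(\LL,E)$ implies finiteness of the topological dimension, by Szpilrajn's inequality \cite[Chapter VII]{HW}. In the other direction, Lemma \ref{exist} gives no bound on the Hausdorff dimension. Nor can one let $\varepsilon$ tend to $0$ in Theorem \ref{C}, since $k$ depends on $\varepsilon$.

A test case is the suspension of the full shift $\{0,1\}^{\Z^4}$ over an abelian surface. We do not know whether it embeds. The statement on suspensions in \cite[\S8.3]{De} mentions only bi-Lipschitz actions and finite topological dimension. However, the lemma it relies on needs the transversal to be bi-Lipschitz to a subset of a Euclidean space, so that argument does not decide this case.

\section{Laminations by Riemann surfaces}

\subsection{Proof of Theorem \ref{D}}

(a) Every point of a solenoid lies on the axis $\{0\}\times T$ of a chart $U=\mathbf D\times T$, where $\mathbf D$ is the unit disc and $T$ is compact. As in \cite[\S9.1]{De}, we use the bundle of this divisor. Convolving $\log|z|^2$ with a radial bump function gives a smooth subharmonic function $\psi$, strictly subharmonic near $0$ and equal to $\log|z|^2$ for $|z|\geq1/2$. Take a frame $e$ on $U$ and a frame $e'$ on the complement of the compact set $\{|z|\leq1/2\}\times T$, and glue them by $e'=ze$. The formulas $|e|^2=\exp(-\psi)$ and $|e'|=1$ define a metric. Its curvature is nonnegative, and positive near the axis. A tensor product of finitely many such bundles is positive, and Theorem \ref{A} applies.

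(b) We use two results of \cite[\S9.2]{De}, neither of which involves vanishing cycles. The first, due to Ghys, is that a projective lamination by Riemann surfaces is taut. The second is that a taut lamination by Riemann surfaces of a compact metrizable space of finite topological dimension carries a positive line bundle. With Theorem \ref{A} they give the equivalence.

(c) Here $X$ is metrizable and of finite topological dimension. By (b) and Theorem \ref{B}, it suffices to prove the following lemma.

\begin{lemma}
If a projective lamination by Riemann surfaces has a Lipschitz atlas, then it carries a positive line bundle with a Lipschitz structure whose charts are restrictions of the given ones.
\end{lemma}

\begin{proof}
Take an immersion in some $\C P^m$, and regard $\C P^m$ as a submanifold of a Euclidean space. Approximate the components of the immersion by Lemma \ref{approx}, and project back along a tubular neighbourhood. This gives an L-smooth map $\pi'$ which pulls the Fubini--Study form back to a form positive on the leaves. So $E=\pi'^*\mathcal O(1)$ is an L-smooth hermitian bundle with an L-smooth unitary connection $\nabla$ of positive curvature.

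We make it holomorphic as in \cite[\S9.2]{De}, keeping track of the regularity. In a small chart take an L-smooth frame $\sigma$ and write $\nabla^{0,1}\sigma=\beta\,d\bar z\otimes\sigma$. Let $\theta(z)$ be a cut-off function equal to $1$ near the centre, and let $u$ be the convolution in $z$ of $-\theta\beta$ with $1/(\pi z)$. Then $u$ is L-smooth, and $\nabla^{0,1}(e^u\sigma)=0$ where $\theta=1$. The quotient of two frames obtained in this way is holomorphic and locally Lipschitz. These frames define a holomorphic structure on $E$ whose Chern connection is $\nabla$.
\end{proof}

\subsection{A vanishing cycle in $\C P^3$}

We prove Corollary \ref{van}. Let $\Theta=\{0\}\cup\{2^j:j\in\Z\}$, and let $X$ be the quotient of $(\C\times\Theta)\setminus\{(0,0)\}$ by $(z,t)\mapsto(2z,2t)$. This is the closed subset of the Reeb component formed by the boundary torus $\C^*/2^{\Z}$ and one planar leaf.

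The circle $\{|z|=1,\ t=0\}$ is essential in the torus. It is the uniform limit of the circles $\{|z|=1,\ t=2^{-j}\}$, which bound discs in the planar leaf. It is thus a vanishing cycle.

The transversals are countable metric spaces, so $X$ is a solenoid. By Theorem \ref{D}(a) it carries a positive line bundle, and by Corollary \ref{ex}(a) it embeds in $\C P^3$. \qed

\end{document}
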